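\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\sfr}{\mathrm{sf}}
\newcommand{\SFRR}{\widetilde{\mathrm{SF}}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vn}{\varnothing}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Large sum-free sets: a short proof]
{Large sum-free sets in finite vector spaces: a~short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge 11$ be a prime with $p\equiv 2\pmod 3$. Reiher and Zotova
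proved that a sum-free subset of $\FF_p^n$ which cannot be extended
to one of maximum size has at most $\frac13(p-2)p^{n-1}$ elements,
and they determined all sets attaining this bound.

We give a short proof of both assertions. A sum-free set of at least
this size fills more than half of some affine hyperplane, and one
such hyperplane suffices to confine the set to a slab, where a direct
count identifies it.
\end{abstract}

\maketitle

\section{Introduction}

A set $A$ in an abelian group is \emph{sum-free} when it contains no
sum of two of its own, not necessarily distinct, elements. The notion
goes back to Schur~\cite{Schur}. For a finite abelian group $G$ the
maximum size $\sfr_0(G)$ of such a set is known by work of Green and
Ruzsa~\cite{GR}. The next question concerns the sum-free sets that
are not contained in any sum-free set of size $\sfr_0(G)$.
Following~\cite{RZ1}, we write $\sfr_1(G)$ for their largest size and
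$\SFRR_1(G)$ for the family of those attaining it.

For $G=\FF_p^n$ the number $\sfr_1(G)$ was found by Davydov and
Tombak~\cite{DT} when $p=2$ and by Lev~\cite{Lev3} when $p=3$. The
prime $5$ was studied by Lev~\cite{Lev5} and Versteegen~\cite{Ver},
and settled by Reiher and Zotova~\cite{RZ2}. This note is about the
larger primes congruent to~$2$ modulo~$3$. Throughout,
\[
  p=3k+2\ge 11 \text{ is prime}\,,\qquad n\ge 1\,,\qquad
  \text{and}\qquad V=\FF_p^{n-1}\,.
\]
Thus $k\ge 3$ is odd and $\FF_p^n=\FF_p\times V$. Two subsets of
$\FF_p^n$ are \emph{isomorphic} if an invertible linear map carries
one onto the other, and a \emph{cuboid} is a set isomorphic to
$[k+1,2k+1]\times V$. Yap~\cite{Yap} showed that the sum-free sets of
maximum size are exactly the cuboids. The runners-up look as follows.

\begin{definition}\label{dfn:str}
A subset of $\FF_p^n$ is \emph{structured} if it is isomorphic to
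\begin{align*}
  S(K,P)=\{k\}\times K\;\cup\;\{k+1\}\times(V\sm P)
     &\;\cup\;[k+2,2k-1]\times V\\
     &\;\cup\;\{2k\}\times(V\sm K)\;\cup\;\{2k+1\}\times P\,,
\end{align*}
where $K$ is a subspace of $V$ and $P\subseteq V$ is a possibly empty
union of cosets of $K$ with $0\notin P+P$.
\end{definition}

These are the structured sets of~\cite[Definition~1.3]{RZ1}, where
$k=2m-1$. Indeed, the sets called very structured there are those
with $K=\{0\}$, and choosing a complement of~$K$ in~$V$ exhibits
$S(K,P)$ as the product of such a set with $K$.

\begin{theorem}[Reiher and Zotova]\label{thm:1}
We have $\sfr_1(\FF_p^n)=kp^{n-1}$, and the members of
$\SFRR_1(\FF_p^n)$ are precisely the structured sets.
\end{theorem}

This is the main result of~\cite{RZ1}. It sharpens Versteegen's
estimate $\sfr_1(\FF_p^n)<(k+\frac12+\frac1p)p^{n-1}$
from~\cite{Ver}, and Wei, Zhang, and Ge~\cite{WZG} have since carried
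its method over to other linear equations for large $p$. As
in~\cite{RZ1}, we deduce it from the following statement.

\begin{theorem}[Reiher and Zotova]\label{thm:2}
Every sum-free set $A\subseteq\FF_p^n$ with $|A|\ge kp^{n-1}$ is
contained in a cuboid or structured.
\end{theorem}

Our purpose is to give a simpler proof. We keep the framework
of~\cite{RZ1}, which also occurs in~\cite{GR,Lev5}: a large Fourier
coefficient selects a family of parallel hyperplanes, and the slices
they cut from $A$ are compared by means of classical addition
theorems. The original argument is organised around the number of
empty slices. Ours is organised around one large slice, at position
$x$ say, which limits the joint size of any two nonempty slices whose
positions differ by $x$. We use this once to find a slice of density
above $\frac12$ (Proposition~\ref{prop:half}) and once to show that
such a slice forces $A$ into the slab $[k,2k+2]\times V$
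(Proposition~\ref{prop:slab}).

In this way we avoid the analysis of near-equality in Kneser's
theorem \cite[Lemmas~2.5 and~2.6]{RZ1}, the separate treatments of
maximum sets and of dimension one \cite[Lemmas~3.1 and~3.3]{RZ1}, and
the systems of inequalities for the ordered slice sizes
\cite[Propositions~4.1 and~4.5]{RZ1}. The prime $11$ still requires a
numerical check, but a table with three rows replaces the long
argument for~\cite[Proposition~4.6]{RZ1}. Apart from the
orthogonality of characters, we assume only the three classical
theorems stated in~\S\ref{sec:prelim}.

\subsection*{Notation}
For integers $a,b$ the interval $[a,b]\subseteq\FF_p$ consists of the
residues of the integers~$i$ with $a\le i\le b$. Sums and differences
of sets are taken elementwise. The \emph{slices} and \emph{weights}
of a set $A\subseteq\FF_p\times V$ are
\[
  A_i=\{v\in V\colon (i,v)\in A\}
  \qquad\text{and}\qquad
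  a_i=\frac{p\,|A_i|}{|V|}\qquad (i\in\FF_p)\,.
\]
So $0\le a_i\le p$, and $a_i\ne p/2$ because $|V|$ is odd. The
hypothesis $|A|\ge kp^{n-1}$ reads $\sum_i a_i\ge kp$.

\section{Preliminaries}\label{sec:prelim}

We need the theorems of Cauchy and Davenport~\cite{Cau,Dav}, of
Vosper~\cite{Vos}, and of Kneser~\cite{Kn}.

\begin{theorem}[Cauchy--Davenport]
If $X,Y\subseteq\FF_p$ are nonempty and $X+Y\ne\FF_p$, then
$|X+Y|\ge|X|+|Y|-1$.
\end{theorem}

\begin{theorem}[Vosper]
If $X,Y\subseteq\FF_p$ have at least two elements each and
$|X+Y|\le\min\{|X|+|Y|-1,\,p-2\}$, then $X$ and $Y$ are arithmetic
progressions with the same difference.
\end{theorem}

\begin{theorem}[Kneser]
Let $X$, $Y$ be nonempty subsets of a finite abelian group~$G$ and
let $K$ be the subgroup $\{g\in G\colon g+X+Y=X+Y\}$. Then
$|X+Y|\ge|X+K|+|Y+K|-|K|$.
\end{theorem}

The next lemma lists the two properties of weights that we shall use.
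For $p=5$ the inequality in part~(ii), including the ceiling, appears
in~\cite{RZ2} as condition~(F3) in the definition of fishy functions.

\begin{lemma}\label{lem:w}
Let $A\subseteq\FF_p\times V$ be sum-free and $i,j\in\FF_p$.
\begin{enumerate}
\item[(i)] If $a_i+a_j>p$, then $a_{i+j}=a_{i-j}=a_{j-i}=0$.
\item[(ii)] If $a_i,a_j,a_{i+j}>0$, then
  $\lceil a_i\rceil+a_j+a_{i+j}\le p+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $A$ is sum-free, $A_i+A_j$ misses $A_{i+j}$ and $A_i-A_j$ misses
$A_{i-j}$. If $|A_i|+|A_j|>|V|$, then $A_i$ meets every translate of
$A_j$ and of $-A_j$. Hence $A_i\pm A_j=V$, and~(i) follows by
symmetry in $i$ and $j$.

In~(ii) the set $A_i+A_j$ is neither empty nor all of $V$. Its
stabiliser $K$ is therefore a proper subspace, and $|K|$ divides
$|V|/p$. Put $s=\lceil a_i\rceil-1$. Both sides of the inequality
$|A_i+K|>s|V|/p$ are multiples of $|K|$, so they differ by at least
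$|K|$. Now Kneser's theorem gives
\[
  |V|-|A_{i+j}|\ge|A_i+A_j|\ge|A_i+K|-|K|+|A_j|\ge s|V|/p+|A_j|\,,
\]
and it remains to multiply by $p/|V|$.
\end{proof}

\section{First steps}

We begin with the easy direction of Theorem~\ref{thm:1}. The interval
$I=[k+1,2k+1]$ satisfies $I=-I$ and $I+I=[-k,k]=\FF_p\sm I$. Thus
cuboids are sum-free and symmetric about the origin.

\begin{lemma}\label{lem:easy}
Structured sets are sum-free, have $kp^{n-1}$ elements, and are not
contained in cuboids.
\end{lemma}

\begin{proof}
The only solutions of $i+j=\ell$ in $[k,2k+1]\subseteq\FF_p$ are, up
to the order of the summands,
\[
  k+k=2k\,,\qquad k+(k+1)=2k+1\,,\qquad (2k+1)+(2k+1)=k\,.
\]
We have $K+K=K$ and $K+(V\sm P)=V\sm P$, while $P+P$ is a union of
cosets of~$K$ avoiding~$0$ and hence $K$. So $S(K,P)$ is sum-free.
Its size is $|V|+|V|+(k-2)|V|=k|V|$. Finally, it contains $u=(k,0)$
and, since $0\notin P$, also $w=(k+1,0)$. As $w+w=-u$, no symmetric
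sum-free set contains both points.
\end{proof}

Theorem~\ref{thm:1} now follows from Theorem~\ref{thm:2}. Indeed, the
latter puts every sum-free set with more than $kp^{n-1}$ elements
into a cuboid, so the cuboids are the sum-free sets of maximum size.
Together with Lemma~\ref{lem:easy} it also shows that the sum-free
sets of size at least $kp^{n-1}$ lying in no cuboid are exactly the
structured ones. Such sets exist, e.g.,
$S(V,\vn)=[k,2k-1]\times V$.

Next we prove Theorem~\ref{thm:2} inside a slab. The count is that
of~\cite[Lemma~3.4]{RZ1}, with one more slice allowed.

\begin{lemma}\label{lem:count}
A sum-free set $A\subseteq[k,2k+2]\times V$ with $|A|\ge k|V|$ is
contained in a cuboid or structured.
\end{lemma}

\begin{proof}
If $A_k=A_{2k+2}=\vn$, then $A$ lies in a cuboid. Otherwise, as
$2k+2=-k$, we may replace $A$ by $-A$ if necessary and assume
$A_k\ne\vn$. After a suitable shear $(i,v)\mapsto(i,v-iw)$ the set
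$K=A_k$ contains $0$. Consequently,
\begin{equation}\label{eq:pairs}
  A_i\subseteq A_i+K\subseteq V\sm A_{i+k}
  \qquad\text{for } i\in\{k,k+1,k+2\}\,.
\end{equation}
The three pairs $\{i,i+k\}$ occurring here are disjoint, and each
accounts for at most $|V|$ points of $A$. So does each of the $k-3$
remaining indices, which form $[k+3,2k-1]$. Since $|A|\ge k|V|$, the
slices with these remaining indices equal $V$, and all inclusions
in~\eqref{eq:pairs} are equalities.

For $i=k$ this says that $K+K=K$, so that $K$ is a subspace, and that
$A_{2k}=V\sm K$. For $i=k+1$ it says that $P=A_{2k+1}$ is a union of
cosets of $K$ and $A_{k+1}=V\sm P$. Because of $2(2k+1)=k$ we have
$0\notin P+P$. Hence $P$ and $-P$ are disjoint, and therefore
$a_{k+1}>p/2$. Lemma~\ref{lem:w}(i) gives $A_{2k+2}=\vn$, and the
case $i=k+2$ gives $A_{k+2}=V$. Thus $A=S(K,P)$.
\end{proof}

\section{One dense slice}

A single slice of density above $\frac12$ is enough to reach the
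situation of Lemma~\ref{lem:count}. As in~\cite[\S4]{RZ1}, we apply
the Cauchy--Davenport theorem to the positions of the large slices.

\begin{proposition}\label{prop:slab}
Let $A\subseteq\FF_p\times V$ be sum-free with $|A|\ge k|V|$. If some
weight exceeds $p/2$, then $A$ is isomorphic to a subset of
$[k,2k+2]\times V$.
\end{proposition}

\begin{proof}
For real $t\ge 0$ let $N(t)=\{i\in\FF_p\colon a_i>t\}$, and set
\[
  C=N(p/2)\,,\qquad E=N(0)\cup(-N(0))\,,\qquad
  f(t)=|N(t)|+|N(p-t)|\quad(0\le t\le p/2)\,.
\]
By Lemma~\ref{lem:w}(i) the set $N(t)-N(p-t)$ misses $E$. In
particular, $C-C$ misses~$E$. As $C\ne\vn$, we see that $0\notin E$
and that $|E|$ is even.

It suffices to find a set $D\subseteq\FF_p$ with
\begin{equation}\label{eq:D}
  |D|\ge k\,,\qquad 2|D|+|E|=p+1\,,\qquad (D-D)\cap E=\vn\,.
\end{equation}
For then $|D-D|\le p-|E|=2|D|-1$ and $p-|E|\le p-2$, so $D$ is an
arithmetic progression by Vosper's theorem. After rescaling the first
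coordinate its difference is~$1$. Then $D-D\supseteq[-(k-1),k-1]$ and
thus $E\subseteq[k,2k+2]$, as required.

Write the largest weight as $a_x=p-y$, so that $x\ne0$ and
$0\le y<p/2$. For $t\le y$ the set $N(p-t)$ is empty. For
$y<t\le p/2$ both $N(t)$ and $N(p-t)$ contain $x$, and the
Cauchy--Davenport theorem applies to their difference. Hence
\begin{equation}\label{eq:f}
  f(t)\le
  \begin{cases}
    |E| & \text{if } 0\le t\le y\,,\\
    p+1-|E| & \text{if } y<t\le p/2\,.
  \end{cases}
\end{equation}
On the other hand, the mean value of $f$ is at least $2k$, because
\begin{equation}\label{eq:mean}
  \int_0^{p/2}f(t)\,dt=\int_0^p|N(t)|\,dt=\sum_i a_i\ge kp\,.
\end{equation}
Since $|E|$ is even and $k$ is odd, there are three possibilities.

\smallskip
\emph{First Case: $|E|>k+3$.}
\smallskip

Split $\FF_p\sm\{0\}$ into the pairs
$\{x,2x\},\{3x,4x\},\dots,\{(p-2)x,(p-1)x\}$. Each such pair
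$\{j,j+x\}$ satisfies
\[
  \min\{a_j,y\}+\min\{a_{j+x},y\}\le y+1\,.
\]
This is clear if one of the two weights vanishes, and otherwise
Lemma~\ref{lem:w}(ii) gives $a_j+a_{j+x}\le p+1-a_x=y+1$. Recalling
$a_0=0$ we obtain
\[
  \int_0^y f(t)\,dt=\sum_i\min\{a_i,y\}\le\frac{p-1}2\,(y+1)\,.
\]
For $t>y$ we have $f(t)\le 2k-1$ by~\eqref{eq:f}. As $k\ge3$ implies
$\frac{p-1}2\le 2k-1$, it follows that
\[
  \int_0^{p/2}f(t)\,dt
  \le\frac{p-1}2\,(y+1)+(2k-1)\Bigl(\frac p2-y\Bigr)
  \le\frac{p-1}2+(2k-1)\,\frac p2
  =kp-\frac12\,.
\]
In view of~\eqref{eq:mean} this case does not occur.

\smallskip
\emph{Second Case: $|E|=k+3$.}
\smallskip

Now both bounds in~\eqref{eq:f} are at most $2k$, so~\eqref{eq:mean}
forces $f=2k$ almost everywhere. No weight equals $p/2$, whence
$f(t)=2|C|$ for all $t$ close to $p/2$. Thus $|C|=k$, and $D=C$
satisfies~\eqref{eq:D}.

\smallskip
\emph{Third Case: $|E|\le k+1$.}
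\smallskip

From $p|E|\ge\sum_i a_i\ge kp$ and parity we get $|E|=k+1$, and hence
$\sum_{i\in E}(p-a_i)\le p$. Every $i\in E\sm C$ contributes more
than $p/2$ to this sum, so $|E\sm C|\le1$. We claim that $D=E$
satisfies~\eqref{eq:D} (cf.\ the end of the proof
of~\cite[Lemma~3.3]{RZ1}).

If not, then $E=-E$ yields $u,v,w\in E$ with $u+v+w=0$. These are not
all equal, since $3u\ne0$; say $u\ne v$. The subsets $\{u,-v\}$ and
$\{v,-u\}$ of $E$ are then disjoint, so one of them lies in $C$.
This gives $-w=u+v\in C-C$, although $C-C$ misses $E$.
\end{proof}

\section{Fourier analysis}

It remains to find a dense slice. The first paragraph of the
following proof is a standard argument, see
\cite[Lemma~7.1]{GR} or \cite[Lemma~5.1]{RZ1}.

\begin{proposition}\label{prop:half}
Every sum-free set $A\subseteq\FF_p^n$ with $|A|\ge kp^{n-1}$
contains more than half of the points of some affine hyperplane.
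\end{proposition}

\begin{proof}
Passing to a subset we may assume $|A|=kp^{n-1}$. Let
$\omega=\exp(2\pi\sqrt{-1}/p)$, and for each linear form $\lambda$
on $\FF_p^n$ put $\wh A(\lambda)=\sum_{z\in A}\omega^{\lambda(z)}$.
Since $A$ is sum-free, orthogonality gives
$\sum_\lambda|\wh A(\lambda)|^2\wh A(\lambda)=0$. Together with
Parseval's identity this shows
\[
  \sum_{\lambda\ne0}|\wh A(\lambda)|^2\Real\wh A(\lambda)=-|A|^3
  \qquad\text{and}\qquad
  \sum_{\lambda\ne0}|\wh A(\lambda)|^2=|A|(p^n-|A|)\,.
\]
So some $\lambda\ne0$ has $-\Real\wh A(\lambda)\ge|A|^2/(p^n-|A|)$.
We take $\lambda$ as the first coordinate. The weights then satisfy
$\sum_j a_j=kp$ and
\begin{equation}\label{eq:M}
  M:=-\sum_{j\in\FF_p}a_j\cos\frac{2\pi j}p\ge\frac{k^2p}{2k+2}\,.
\end{equation}

Assume for a contradiction that no weight exceeds $p/2$. We first
improve this to
\begin{equation}\label{eq:cap}
  a_x\le k+2\qquad\text{for all } x\in\FF_p\,.
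\end{equation}
Suppose that $a_x>k+2$. Then $a_j+a_{j+x}\le 2k$ for every $j$, by
Lemma~\ref{lem:w}(ii) if both weights are positive and by $p/2<2k$
otherwise. The average weight is $k$, so equality holds for
every~$j$. In other words, $a_j-k$ changes its sign whenever $x$ is
added to $j$. Doing this $p$ times, where $p$ is odd, we find
$a_j=k$ for all $j$, contrary to $a_x>k+2$. This
proves~\eqref{eq:cap}.

\smallskip
\emph{First Case: $p\ge17$.}
\smallskip

The cosines in~\eqref{eq:M} sum to zero, so~\eqref{eq:cap} yields
\[
  M=\sum_j(k+2-a_j)\cos\frac{2\pi j}p\le\sum_j(k+2-a_j)=2p\,.
\]
By~\eqref{eq:M} this means $k^2\le4k+4$, which is false for $k\ge5$.

\smallskip
\emph{Second Case: $p=11$.}
\smallskip

Here the weights are at most $5$, their sum is $33$, and
$M\ge 99/8>12$. Put $b_j=a_j+a_{-j}\le10$. If $b_x>8$, then $a_x$ or
$a_{-x}$ exceeds $4$. In that event any two weights whose indices
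differ by $x$ have sum at most~$7$, by Lemma~\ref{lem:w}(ii) or
because one of them vanishes. Applying this to the pairs $\{3,7\}$,
$\{4,8\}$, $\{2,6\}$, $\{5,9\}$ for $x=4$ and to $\{3,8\}$,
$\{2,7\}$, $\{4,9\}$ for $x=5$ we obtain
\begin{align*}
  b_4>8&\quad\Longrightarrow\quad
     b_3+b_4\le14\ \text{ and }\ b_2+b_5\le14\,,\\
  b_5>8&\quad\Longrightarrow\quad
     b_3\le7\ \text{ and }\ b_2+b_4\le14\,.
\end{align*}
For $j=0,\dots,5$ the numbers $-100\cos(2\pi j/11)$ are at most
$-84$, $-84$, $-41$, $15$, $66$, $96$, respectively. In terms of
$t_j=b_j+\dots+b_5\le 33$ we therefore have
\[
  100M\le-84\cdot33+43t_2+56t_3+51t_4+30t_5\,.
\]
This leads to the following upper bounds.
\[
\begin{array}{l|cccc|c}
  & t_2 & t_3 & t_4 & t_5 & 100M\\ \hline
  b_4>8        & 28 & 24 & 20 & 10 & 1096\\
  b_4\le8<b_5  & 31 & 25 & 18 & 10 & 1179\\
  b_4,b_5\le8  & 33 & 26 & 16 & 8  & 1159
\end{array}
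\]
Each row contradicts $M>12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Proposition~\ref{prop:half} we can choose coordinates in which
some weight of $A$ exceeds $p/2$. Proposition~\ref{prop:slab} moves
$A$ into $[k,2k+2]\times V$, and Lemma~\ref{lem:count} completes the
proof.
\end{proof}

\section{Concluding remarks}

\subsection{The ceiling}
Proposition~\ref{prop:slab} uses Lemma~\ref{lem:w}(ii) only in the
weaker form $a_i+a_j+a_{i+j}\le p+1$. For
Proposition~\ref{prop:half} that form would not suffice. When $p=11$
the numbers $a_0=0$ and $a_{\pm j}=(21j+3)/20$, where $1\le j\le5$,
sum to $33$, are smaller than $p/2$, and obey all the weaker
inequalities, yet they give $M>13$. This explains why the original
proof needs structural information on the slices for this prime. The
ceiling excludes such weights at once, through~\eqref{eq:cap}.

\subsection{The prime five}
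The assumption $k\ge3$ enters each of the three steps, and it cannot
be dropped. For $n\ge3$ there are sum-free subsets of $\FF_5^n$ of
size $28\cdot5^{n-3}>5^{n-1}$ that lie in no cuboid~\cite{Ver}. The
present argument does not simplify the proof in~\cite{RZ2} that these
are optimal.

\end{document}
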